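\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[mathscr]{euscript}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fthm}{Theorem}
\renewcommand{\thefthm}{\Alph{fthm}}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bO}{\mathbb O}
\newcommand{\be}{\mathbf e}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\sX}{\mathscr X}
\newcommand{\sY}{\mathscr Y}
\newcommand{\gn}{\mathfrak n}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\tth}{\mathtt h}
\newcommand{\tP}{\mathtt P}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\sm}{\mathsf m}
\newcommand{\IC}{\mathsf{IC}}
\newcommand{\Gr}{\mathrm{Gr}}
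\newcommand{\tbB}{\widetilde{\mathbf B}}
\newcommand{\tbG}{\widetilde{\mathbf G}}
\newcommand{\tbP}{\widetilde{\mathbf P}}
\DeclareMathOperator{\gdim}{gdim}
\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\title[Kato's realization of chromatic symmetric functions]{An elementary proof of Kato's realization of the chromatic symmetric function of a unit interval graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kato [arXiv:2410.12231] showed that the Schur coefficients of the chromatic quasisymmetric function of a unit interval graph are the graded multiplicities in a direct image on the affine Grassmannian. His proof uses the modular law and character sheaves, and a second proof by Kamnitzer [arXiv:2412.09446] uses the geometric Satake equivalence. We give a proof that needs none of these. We restrict the direct image to affine spaces of triangular matrices, and compute there with the Bruhat decomposition and the Jordan normal form.
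\end{abstract}
\maketitle

\section*{Introduction}
The chromatic quasisymmetric function $X_\Gamma(t)$ of Shareshian--Wachs \cite{SW16} enumerates the proper colorings of a labelled graph $\Gamma$ by their contents and ascents. When $\Gamma$ is a unit interval graph, it describes the cohomology of a regular semisimple Hessenberg variety, by the work of Brosnan--Chow \cite{BC18} and Guay-Paquet \cite{GP16}. Kato \cite{Kat24} found a second geometric meaning of this function.

A unit interval graph $\Gamma$ with $n$ vertices is determined by the set $\Psi$ of its non-edges, which is a root ideal of $\GL(n)$. To $\Psi$ one attaches \cite{Kat23} a smooth projective variety $\sX_\Psi$ and a morphism $\sm_\Psi$ from $\sX_\Psi$ to the affine Grassmannian $\Gr$ of $\GL(n)$. Each element $\la$ of the set $\tP_n^+$ of partitions of $n$ gives an intersection cohomology complex $\IC_\la$ on $\Gr$ and a Schur function $s_\la$.

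\begin{fthm}[Kato \cite{Kat24}; $\doteq$ Theorem \ref{thm:main}]\label{fthm:main}
There are graded vector spaces $V_\Psi^\la$ such that $(\sm_\Psi)_*\C\cong\bigoplus_{\la\in\tP_n^+}V_\Psi^\la\boxtimes\IC_\la$, and they satisfy
$$X_\Gamma(t)=t^{-|\Psi|}\sum_{\la\in\tP_n^+,\ i\in\Z}s_\la\cdot t^{i/2}\dim H^i(V_\Psi^\la).$$
\end{fthm}

We know of two earlier proofs. Kato checks that the right-hand side satisfies the Abreu--Nigro characterization \cite{AN21} of $X_\Gamma(t)$, by means of the geometric modular law of Precup--Sommers \cite{PS22} and the induction of character sheaves. Kamnitzer \cite{Kam24} gave a shorter argument. He indexes the Bia{\l}ynicki-Birula cells of $\sX_\Psi$ by proper colorings and applies the weight functors of Mirkovi\'c--Vilonen. The passage from $\IC_\la$ to $s_\la$ is then supplied by two deep results of \cite{MV07}: the weight functors are concentrated in one degree, and they compute weight spaces under the geometric Satake equivalence.

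The purpose of this paper is to prove Theorem \ref{fthm:main} by linear algebra. For $J\subset\{1,\ldots,n-1\}$, consider the affine space
$$A_J:=\{x\text{ strictly upper triangular}\mid x_{j,j+1}=1\text{ for all }j\in J\}.$$
It lies in the nilpotent cone, and hence in $\Gr$. To each monomial $X^\gamma$ of degree $n$ we attach a set $J$ (see \S\ref{subsec:csf}), and for a complex $\cF$ we put
$$\phi_\gamma(\cF):=t^{|J|}\sum_{i\in\Z}t^{i/2}\dim H^i_c(A_J,\cF).$$
Write $[X^\gamma]f$ for the coefficient of $X^\gamma$ in $f$. The formula in Theorem \ref{fthm:main} is immediate from the following:

\begin{fthm}[$\doteq$ Propositions \ref{prop:col} and \ref{prop:IC}]\label{fthm:coef}
We have
$$\phi_\gamma\bigl((\sm_\Psi)_*\C\bigr)=t^{|\Psi|}\,[X^\gamma]X_\Gamma(t)\qquad\text{and}\qquad\phi_\gamma(\IC_\la)=[X^\gamma]s_\la.$$
\end{fthm}

By the Bruhat decomposition, the first equality amounts to intersecting $A_J$ with coordinate subspaces. For the second, building a triangular matrix column by column gives an upper bound, and the first equality for the graph without edges forces this bound to be attained. The only substantial theorem that we quote is the decomposition theorem, which is needed to define $V_\Psi^\la$. About $\IC_\la$ we use only the conditions on stalks in its definition.

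The plan of computing one monomial coefficient at a time from cells indexed by colorings is Kamnitzer's, although our functionals and cells are different from his. Our choice of $A_J$ imitates parabolic restriction followed by evaluation at a regular unipotent element. That operation underlies Gagnon's realization \cite{Gag22} of $X_\Gamma(q)$ by characters of $\GL(n,\mathbb F_q)$, which in turn builds on \cite{GP16}. Cutting by Schubert cells is a standard method for Hessenberg varieties (see \cite{Tym06}), and the column-by-column analysis goes back to Spaltenstein \cite{Spa76}.

This paper is organized as follows. Section one fixes notation, describes $\sm_\Psi$ over the nilpotent cone, and treats Jordan types of triangular matrices. Its three lemmas are essentially known, and we prove them so that no result of \cite{Kat23,Kat24,Kam24} is assumed. In section two, we state the main results, give an example, and prove the two equalities of Theorem \ref{fthm:coef}.

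\section{Preliminaries}
Varieties are over $\C$ and may be reducible. Complexes of sheaves are bounded and constructible, functors are derived, and restrictions are omitted from the notation. We write $[n]:=\{1,\ldots,n\}$, and $\gdim V:=\sum_it^{i/2}\dim H^i(V)$ for a graded vector space $V$. Inequalities between Laurent polynomials in $t^{1/2}$ are meant coefficientwise. Besides proper base change, we use two standard properties of $H_c^\bullet$.
\begin{enumerate}
\item[(H1)] If $Z$ has a finite filtration by closed subsets with successive differences $Z_k$, then $\gdim H_c^\bullet(Z,\cF)\le\sum_k\gdim H_c^\bullet(Z_k,\cF)$. If each $Z_k$ is an affine space, then $\gdim H_c^\bullet(Z,\C)=\sum_kt^{\dim Z_k}$.
\item[(H2)] Let $\dim Z\le d$. If the cohomology sheaves of $\cF$ lie in degrees $\le a$, then $H_c^i(Z,\cF)=0$ for $i>2d+a$. The dimension of $H_c^{2d}(Z,\C)$ is the number of $d$-dimensional irreducible components of $Z$.
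\end{enumerate}

\subsection{Algebraic groups}
Fix $n>0$ and put $N:=\binom n2$. Let $\be_1,\ldots,\be_n$ be the standard basis of $\C^n$, let $\C^k$ be the span of $\be_1,\ldots,\be_k$, and let $E_{ij}$ denote the matrix units. Inside $G:=\GL(n,\C)$ we have the upper triangular subgroup $B$, its unipotent radical $U$, and the symmetric group $\Sym_n$, where $w\be_i=\be_{w(i)}$. We write $\gn$ for the space of strictly upper triangular matrices, $\cN$ for the variety of nilpotent matrices, and $\cO_\la\subset\cN$ for the set of matrices whose Jordan blocks have sizes $\la\in\tP_n^+$.

The points of $\Gr$ are the $\C[\![z]\!]$-lattices in $\C(\!(z)\!)^n$. We set $L_0:=\C[\![z]\!]^n$ and
$$\Gr^{(n)}:=\{L\in\Gr\mid L\supset L_0,\ \dim L/L_0=n\}.$$
The $\GL(n,\C[\![z]\!])$-orbits $\bO_\la$ in this projective variety are indexed by the Jordan type $\la\in\tP_n^+$ of $z$ on $L/L_0$. The orbit $\bO_\la$ is connected and simply connected, and it has dimension $2d_\la$, where
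$$d_\la:=N-\sum_{i\ge1}(i-1)\la_i.$$
By definition, the intersection cohomology complex $\IC_\la$ of its closure satisfies
\begin{equation}\label{eqn:IC}
\IC_\la|_{\bO_\la}=\C[2d_\la],\qquad\mathcal H^i(\IC_\la)|_{\bO_\mu}=0\quad(\mu\ne\la,\ i\ge-2d_\mu).
\end{equation}

\subsection{Combinatorial setup}
Let $\tth:[n]\to[n]$ be a Hessenberg function, that is, a weakly increasing map with $\tth(i)\ge i$. The unit interval graph $\Gamma_\tth$ has vertex set $[n]$, and its edges are the pairs $a<b$ with $b\le\tth(a)$. For the remaining pairs $a<b$ we write $a\prec b$. Thus $a\prec b$ means $\tth(a)<b$, and $\prec$ is transitive. The root ideal of $\tth$ is
$$\Psi=\Psi_\tth:=\{\al_{a,b}\mid a\prec b\}\subset\Delta^+:=\{\al_{a,b}\mid1\le a<b\le n\}.$$
We put $h_b:=\#\{a\mid a\prec b\}$. Then $a\prec b$ if and only if $a\le h_b$, and we have $0=h_1\le\cdots\le h_n$ and $h_b<b$. The subspace
$$\gn(\Psi):=\bigoplus_{a\prec b}\C E_{ab}=\{x\mid x\,\C^b\subset\C^{h_b}\text{ for all }b\in[n]\}$$
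of $\gn$ is stable under conjugation by $B$.

\subsection{Chromatic symmetric functions and Schur functions}\label{subsec:csf}
A map $\kappa:[n]\to\Z_{>0}$ is a proper coloring of $\Gamma_\tth$ if $\kappa(a)\ne\kappa(b)$ for every edge $a<b$. Let $\asc(\kappa)$ be the number of edges $a<b$ with $\kappa(a)<\kappa(b)$. Following \cite{SW16}, we define
$$X_\tth(t)=X_{\Gamma_\tth}(t):=\sum_{\kappa\text{ proper}}t^{\asc(\kappa)}X_{\kappa(1)}\cdots X_{\kappa(n)}.$$

Throughout, $\gamma=(\gamma_1,\gamma_2,\ldots)$ denotes a sequence of non-negative integers with sum $n$, and $X^\gamma:=\prod_iX_i^{\gamma_i}$. A map $[n]\to\Z_{>0}$ has content $\gamma$ if it takes each value $i$ exactly $\gamma_i$ times. Let $\kappa_\gamma$ be the unique weakly \emph{decreasing} map of content $\gamma$, and set
$$J(\gamma):=\{j\in[n-1]\mid\kappa_\gamma(j)=\kappa_\gamma(j+1)\}.$$

For a standard Young tableau $\tau$, let $c_j=c_j(\tau)$ be the index of the column that contains $j$. The Kostka number $K_{\la\gamma}:=[X^\gamma]s_\la$ is given by
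\begin{equation}\label{eqn:kostka}
K_{\la\gamma}=\#\{\tau\text{ standard of shape }\la\mid c_j<c_{j+1}\text{ for all }j\in J(\gamma)\}.
\end{equation}
Indeed, applying $\kappa_\gamma$ to the entries identifies these $\tau$ with the tableaux of content $\gamma$ that are semistandard for the reversed order on $\Z_{>0}$, and $s_\la$ is symmetric. In particular, $f_\la:=K_{\la,(1^n)}>0$ counts all standard tableaux of shape $\la$. Pieri's rule gives
\begin{equation}\label{eqn:pieri}
(X_1+X_2+\cdots)^n=\sum_{\la\in\tP_n^+}f_\la s_\la.
\end{equation}
See \cite[I \S5]{Mac95} for the tableau formula and Pieri's rule.

\subsection{Geometry of $\sX_\Psi$}
Define lattices $L_j^\circ$ $(j\in\Z)$ by $L_j^\circ:=L_0+z^{-1}\C^j$ for $0\le j\le n$ and $L^\circ_{j+n}=z^{-1}L_j^\circ$. Let $\tbB$ and $\tbP_k$ $(k\in\Z/n\Z)$ be the standard Iwahori and minimal parahoric subgroups of the affine Kac--Moody group of $G$. The group $\tbB$ fixes every $L_j^\circ$, and $\tbP_k$ fixes $L_j^\circ$ for $j\not\equiv k$. For $j\in[n]$, let $\tbG_j$ be generated by $\tbB$ and the $\tbP_k$ with $j\le k<n+h_j$. Kato's variety is $\sX_\Psi:=\sX^{(1)}_\Psi$, where
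$$\sX_\Psi^{(n+1)}:=\mathrm{pt},\qquad\sX_\Psi^{(j)}:=\tbG_j\bigl(\{L_j^\circ\}\times\sX_\Psi^{(j+1)}\bigr)\subset\Gr^{\,n-j+1},$$
and $\sm_\Psi$ is the last projection. In \cite{Kat24}, the lattice $L_j^\circ$ appears as the highest weight line of the $j$-th fundamental representation. The two have the same stabilizer, and their orbits are identified by the usual projective embedding \cite[Chap.~VII]{Kum02}.

The following description serves as the definition in \cite{Kam24}.

\begin{lem}\label{lem:lattice}
The variety $\sX_\Psi$ consists of the sequences of lattices $(L_1,\ldots,L_n)$ with
\begin{equation}\label{eqn:chain}
L_{i-1}\subset L_i\subset z^{-1}L_{h_i},\qquad\dim L_i/L_{i-1}=1
\end{equation}
for all $i\in[n]$. It is smooth and projective, and $\sm_\Psi$ maps it to $\Gr^{(n)}$.
\end{lem}

\begin{proof}
Let $\sY^{(j)}$ be the set of $(L_j,\ldots,L_n)$ that satisfy (\ref{eqn:chain}) for $i\ge j$, where we put $L_i:=L_i^\circ$ for $i<j$. Among these fixed lattices, only those with $h_j\le i<j$ occur in the conditions, and $\tbG_j$ preserves them. Hence $\tbG_j$ acts on $\sY^{(j)}$, and $L_j$ defines an equivariant map from $\sY^{(j)}$ to the projective space of $Q:=z^{-1}L^\circ_{h_j}/L^\circ_{j-1}$. The action on this projective space is transitive, since the generators of $\tbG_j$ induce all of $\SL(Q)$. The fiber over $L_j^\circ$ is $\{L_j^\circ\}\times\sY^{(j+1)}$. So $\sY^{(j)}=\sX_\Psi^{(j)}$ by downward induction.

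Given $L_1,\ldots,L_{i-1}$, we may take for $L_i/L_{i-1}$ any line in $z^{-1}L_{h_i}/L_{i-1}$. Thus $\sX_\Psi$ is an iterated projective bundle, and $L_n\in\Gr^{(n)}$.
\end{proof}

The decomposition theorem \cite[Th\'eor\`eme 6.2.5]{BBDG} says that the direct image of the constant sheaf of a smooth variety under a proper map is a direct sum of shifted simple perverse sheaves. Since $\sm_\Psi$ is $\GL(n,\C[\![z]\!])$-equivariant and the orbits are simply connected, it yields finite-dimensional graded vector spaces $V_\Psi^\la$ with
\begin{equation}\label{eqn:dec}
(\sm_\Psi)_*\C\cong\bigoplus_{\la\in\tP_n^+}V_\Psi^\la\boxtimes\IC_\la.
\end{equation}

\begin{lem}[cf.\ Lusztig \cite{Lus81} \S2, Kato \cite{Kat23}]\label{lem:chart}
There is an open embedding $\cN\subset\Gr^{(n)}$ such that $\bO_\la\cap\cN=\cO_\la$ and
$$\sm_\Psi^{-1}(\cN)=\{(x,gB)\in\cN\times G/B\mid x\in g\,\gn(\Psi)g^{-1}\},\qquad\sm_\Psi(x,gB)=x.$$
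\end{lem}

\begin{proof}
Let $\res:L/L_0\to\C^n$ extract the coefficient of $z^{-1}$. On the open subset of $\Gr^{(n)}$ where $\res$ is bijective, it carries the action of $z$ to a nilpotent matrix $x$. The map $L\mapsto x$ has the inverse
$$x\mapsto L_0+\Bigl\{\sum_{k\ge0}z^{-k-1}x^kv\Bigm| v\in\C^n\Bigr\},$$
and it preserves Jordan types. Under $\res$, a chain (\ref{eqn:chain}) ending in $L$ becomes a complete flag $F_i=g\,\C^i$ with $xF_i\subset F_{h_i}$ for all $i$. This condition says that $g^{-1}xg\in\gn(\Psi)$.
\end{proof}

\subsection{Jordan types of triangular matrices}
Let $x\in\gn$. The first $c$ columns of its Jordan type contain $\dim\ker x^c$ boxes. Hence the Jordan type of $x|_{\C^k}$ arises from that of $x|_{\C^{k-1}}$ by adding one box, in the column $c_k$ determined by
\begin{equation}\label{eqn:column}
c_k\le c\iff\C^k\cap\ker x^c\not\subset\C^{k-1}\qquad(c\ge0).
\end{equation}
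Writing $k$ in this box for each $k$, we obtain a standard tableau. Let $\gn_\tau\subset\gn$ be the set of matrices that give the tableau $\tau$. It is locally closed and $B$-stable. For $J\subset[n-1]$, we put
$$A_J:=\{x\in\gn\mid x_{j,j+1}=1\text{ for all }j\in J\}.$$
The next lemma is a form of Spaltenstein's construction \cite{Spa76}, combined with the classical description of the $\tau$-invariant of an orbital variety (see \cite{Jos84,Mel03}).

\begin{lem}\label{lem:tab}
Let $\tau$ be a standard tableau of shape $\la\in\tP_n^+$ such that $A_J\cap\gn_\tau\ne\emptyset$. Then $c_j<c_{j+1}$ for all $j\in J$, and $A_J\cap\gn_\tau$ is irreducible of dimension $d_\la-|J|$.
\end{lem}

\begin{proof}
We use induction on $n$, the case $n=1$ being clear. Suppose that $n$ lies in row $r$ of $\tau$. Removing it leaves a tableau $\sigma$ whose shape $\nu\in\tP^+_{n-1}$ satisfies $d_\la=d_\nu+n-r$. Write
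$$x=\begin{pmatrix}y&u\\0&0\end{pmatrix}\in\gn,\qquad u\in\C^{n-1}.$$
For $c\ge1$ and $v\in\C^{n-1}$ we have $x^c(\be_n+v)=y^{c-1}(u+yv)$. By (\ref{eqn:column}), the last box of $x$ therefore lies in one of the first $c$ columns if and only if
$$u\in W_c(y):=\ker y^{c-1}+\im y.$$
Now take $c:=c_n(\tau)$, and put $W_0(y):=\emptyset$. We see that $x\in\gn_\tau$ if and only if $y\in\gn_\sigma$ and $u\in W_c(y)\setminus W_{c-1}(y)$. For $k\ge1$, the codimension of $W_k(y)$ in $\C^{n-1}$ is the number of Jordan blocks of $y$ of size $\ge k$. So these spaces form vector bundles $W_k$ over $\gn_\sigma$, and $W_c$ has rank $(n-1)-(r-1)=n-r$.

Suppose that $n-1\in J$. Then $A_J$ imposes the equation $u_{n-1}=1$. Since $\im y\subset\C^{n-2}$, the linear form $u_{n-1}$ is non-zero on $W_c(y)$ if and only if $\ker y^{c-1}\not\subset\C^{n-2}$. By (\ref{eqn:column}), this means $c_{n-1}<c_n$. As $A_J\cap\gn_\tau\neq\emptyset$, this inequality holds, and the equation cuts out an affine hyperplane in every fiber of $W_c$.

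Thus $A_J\cap\gn_\tau$ is a non-empty open subset of an affine space bundle over $A_{J\setminus\{n-1\}}\cap\gn_\sigma$. The rank of this bundle is $n-r-1$ if $n-1\in J$, and $n-r$ otherwise. The induction hypothesis completes the proof.
\end{proof}

\section{Main Results}
We retain the notation of section one.

\subsection{Statements}

\begin{thm}[Kato \cite{Kat24} Theorem 2.1]\label{thm:main}
Let $\tth$ be a Hessenberg function on $[n]$ with root ideal $\Psi$. Then the multiplicity spaces in {\rm(\ref{eqn:dec})} satisfy
$$X_\tth(t)=t^{-|\Psi|}\sum_{\la\in\tP_n^+}s_\la\cdot\gdim V_\Psi^\la.$$
\end{thm}

By Lemma \ref{lem:chart}, we may regard $A_J$ as a subvariety of $\Gr^{(n)}$. For a complex $\cF$ on $\Gr^{(n)}$, we define
$$\phi_\gamma(\cF):=t^{|J(\gamma)|}\gdim H_c^\bullet(A_{J(\gamma)},\cF).$$

\begin{prop}\label{prop:col}
For all $\tth$ and $\gamma$, we have $\phi_\gamma((\sm_\Psi)_*\C)=t^{|\Psi|}\,[X^\gamma]X_\tth(t)$.
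\end{prop}

\begin{prop}\label{prop:IC}
For all $\la\in\tP_n^+$ and $\gamma$, we have $\phi_\gamma(\IC_\la)=K_{\la\gamma}$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply $\phi_\gamma$ to (\ref{eqn:dec}). Proposition \ref{prop:col} gives
\begin{equation}\label{eqn:key}
[X^\gamma]X_\tth(t)=t^{-|\Psi|}\sum_{\la\in\tP_n^+}\phi_\gamma(\IC_\la)\cdot\gdim V_\Psi^\la,
\end{equation}
and $\phi_\gamma(\IC_\la)=[X^\gamma]s_\la$ by Proposition \ref{prop:IC}.
\end{proof}

\begin{ex}
Let $n=3$ and $\Psi=\{\al_{1,3}\}$, so that $\Gamma_\tth$ is a path. For $X^\gamma=X_1X_2^2$, we have $J(\gamma)=\{1\}$. A point of $\sm_\Psi^{-1}(A_{\{1\}})$ is a matrix $x\in\gn$ with $x_{12}=1$ and $x_{23}=0$, together with the flag $\im x\subset\ker x$. These points form an affine line, so $\phi_\gamma((\sm_\Psi)_*\C)=t^2=t^{|\Psi|}\cdot t$. Correspondingly, the only proper coloring of content $\gamma$ is $(2,1,2)$, and it has one ascent.
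\end{ex}

\begin{rem}
We use only the definition of $X_\tth(t)$. Its symmetry and Schur positivity, both due to \cite{SW16}, follow from Theorem \ref{thm:main}.
\end{rem}

\subsection{Proof of Proposition \ref{prop:col}}
Put $J:=J(\gamma)$. By proper base change and Lemma \ref{lem:chart}, we have $\phi_\gamma((\sm_\Psi)_*\C)=t^{|J|}\gdim H_c^\bullet(Y,\C)$, where
$$Y:=\{(x,gB)\in A_J\times G/B\mid x\in g\,\gn(\Psi)g^{-1}\}.$$
Conjugation by $U$ does not change the superdiagonal of an element of $\gn$, so $U$ acts on $Y$. The Schubert cell of $w\in\Sym_n$ is a free orbit of a subgroup of $U$, and it is an affine space of dimension $\ell(w)=\#\{a<b\mid w(a)>w(b)\}$. Hence the part of $Y$ over this cell is
$$Y_w\cong\A^{\ell(w)}\times\bigl(A_J\cap w\,\gn(\Psi)w^{-1}\bigr).$$
The space $w\,\gn(\Psi)w^{-1}$ is spanned by the $E_{w(a),w(b)}$ with $a\prec b$. It meets $A_J$ if and only if
\begin{equation}\label{eqn:adm}
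w^{-1}(j)\prec w^{-1}(j+1)\qquad\text{for all }j\in J,
\end{equation}
and then the intersection is an affine space of dimension $\#\{a\prec b\mid w(a)<w(b)\}-|J|$. Adding $\ell(w)$, we find that $Y_w$ is an affine space of dimension
$$|\Psi|-|J|+\#\{\text{edges }a<b\mid w(a)>w(b)\}.$$

Consider the coloring $\kappa:=\kappa_\gamma\circ w$, of content $\gamma$. Condition (\ref{eqn:adm}) says that $w^{-1}$ lists each color class of $\kappa$ as a $\prec$-chain. Since $\prec$ is transitive, a set of vertices can be so listed if and only if it contains no edge, and the listing is then unique. Thus $w\mapsto\kappa$ is a bijection from the solutions of (\ref{eqn:adm}) to the proper colorings of content $\gamma$. For an edge $a<b$, we have $\kappa(a)\ne\kappa(b)$, so $w(a)>w(b)$ if and only if $\kappa(a)<\kappa(b)$. Therefore $\dim Y_w=|\Psi|-|J|+\asc(\kappa)$. Ordering the $Y_w$ by $\ell(w)$ and applying (H1), we obtain the assertion.\hfill$\Box$

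\subsection{Proof of Proposition \ref{prop:IC}}
For an integer $k\ge0$, we write $p\lesssim k$ if $p\in\Z_{\ge0}[t^{-1/2}]$ and the constant term of $p$ is at most $k$. Set $v_\la:=t^{-N}\gdim V^\la_{\Delta^+}$. We first show that
\begin{equation}\label{eqn:bounds}
\phi_\gamma(\IC_\la)\lesssim K_{\la\gamma}\qquad\text{and}\qquad v_\la\lesssim f_\la.
\end{equation}

Put $J:=J(\gamma)$. By Lemma \ref{lem:tab} and (\ref{eqn:kostka}), each $A_J\cap\cO_\mu$ is a union of at most $K_{\mu\gamma}$ irreducible varieties of dimension $d_\mu-|J|$. By (\ref{eqn:IC}) and (H2), the space $H_c^\bullet(A_J\cap\cO_\mu,\IC_\la)$ lies in degrees $<-2|J|$ if $\mu\ne\la$. If $\mu=\la$, it lies in degrees $\le-2|J|$ and has dimension at most $K_{\la\gamma}$ in degree $-2|J|$. Now (H1) gives the first bound.

For the second, Lemma \ref{lem:chart} gives $Z:=\sm_{\Delta^+}^{-1}(\cO_\la)=G\times^B(\gn\cap\cO_\la)$. By Lemma \ref{lem:tab} with $J=\emptyset$, this is a union of at most $f_\la$ irreducible varieties of dimension $N+d_\la$. So $t^{-N-d_\la}\gdim H_c^\bullet(Z,\C)\lesssim f_\la$ by (H2). By (\ref{eqn:dec}) and proper base change, $V_{\Delta^+}^\la\otimes H_c^\bullet(\cO_\la,\IC_\la)$ is a direct summand of $H_c^\bullet(Z,\C)$. Since $H_c^{2d_\la}(\cO_\la,\IC_\la)=H_c^{4d_\la}(\cO_\la,\C)=\C$, we get $t^{d_\la}\gdim V^\la_{\Delta^+}\le\gdim H_c^\bullet(Z,\C)$. This proves (\ref{eqn:bounds}).

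The identity (\ref{eqn:key}) depends only on Proposition \ref{prop:col}. We apply it to $\Psi=\Delta^+$. The graph then has no edges, so $X_\tth(t)$ is the function (\ref{eqn:pieri}), and we obtain
$$\sum_{\la\in\tP_n^+}f_\la K_{\la\gamma}=\sum_{\la\in\tP_n^+}v_\la\,\phi_\gamma(\IC_\la).$$
By (\ref{eqn:bounds}), the terms on the right satisfy $v_\la\,\phi_\gamma(\IC_\la)\lesssim f_\la K_{\la\gamma}$. All coefficients are non-negative, so the two sums can be equal only if
$$v_\la\,\phi_\gamma(\IC_\la)=f_\la K_{\la\gamma}\qquad\text{for all }\la\text{ and }\gamma.$$
For $\gamma=(1^n)$, the right-hand side is $f_\la^2\ne0$. Both factors on the left are then constants, and both are at most $f_\la$. Hence $v_\la=f_\la$. Dividing by $f_\la$, we conclude that $\phi_\gamma(\IC_\la)=K_{\la\gamma}$ for every $\gamma$.\hfill$\Box$

\end{document}
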